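# Kazhdan–Lusztig polynomials and the canonical basis of tensor space, without Schur–Jimbo duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Khovanov and Kirillov proved that the canonical and dual canonical bases of the $n$th tensor power of the vector representation of $U_v(\mathfrak{sl}_k)$ are the parabolic Kazhdan–Lusztig bases for $S_n$. We prove this directly from the definitions, for all $k$, all $n$, all weights and both bases at once. We use no braiding and no Schur–Jimbo duality. The quasi-$R$-matrix enters only through its defining properties and is never computed.

## 1. Known results and what is new

The theorem below is due to Frenkel, Khovanov and Kirillov [FKK, Theorems 2.5, 2.5′, 2.6]. They were motivated by a geometric result of Grojnowski and Lusztig [GL]. Their proof is the simplest one I know in the literature. Brundan's account [B, §4] is equivalent to it, and the lectures of Luo and Wang [LW] also go through Schur–Jimbo duality.

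That proof lets the Hecke algebra act on $V^{\otimes n}$ by $R$-matrices and shows that Lusztig's involution $\psi$ conjugates each $R$-matrix to its inverse. Its last step is short, but it rests on five inputs:

1. the braiding built from the quasi-$R$-matrix $\Theta$, and its computation on $V\otimes V$;
2. Jimbo's theorem [J] that the braidings define a Hecke action commuting with the quantum group;
3. the identification of each weight space, under this action, with a parabolic module;
4. Lusztig's identity $\Theta\bar\Theta=1$;
5. Lusztig's theorem that $\psi$ does not depend on the bracketing of the tensor factors.

**What is new** is a proof that needs none of these five inputs, either as citations or as intermediate steps. It uses the Chevalley generators $E_i,F_i$, which commute with $\psi$ by construction. There are three steps.

1. A recursion for $\psi$ shows that we may enlarge $k$.
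2. On words with distinct letters, $F_iE_i$ is right multiplication by a Kazhdan–Lusztig generator. This gives the ordinary Kazhdan–Lusztig polynomials.
3. Lowering one letter with $E_i$ carries the theorem from one weight space to the next. This gives every parabolic case.

Some ingredients are known from other settings. Doty and Giaquinto [DG] observed that the elements $F_iE_i$ generate a Hecke algebra inside the $q$-Schur algebra; see also [MSV, §2.3]. Step 1 uses the simplest case of the "approximate cyclicity" idea of Bao and Wang [BW, §2.1]. The maps in Step 3 are the familiar projections between permutation modules. I have not found these ideas combined into a proof of the theorem. Everything needed from them is proved below.

Apart from elementary facts about $S_n$ and its Hecke algebra, we quote only the existence of $\Theta$ and of the Kazhdan–Lusztig bases. Both are needed to state the theorem.

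## 2. Definitions and statement

We use the conventions of [FKK]. The ground field is $\mathbb Q(v)$, with $\bar v=v^{-1}$. The two cases of the theorem are treated together by fixing one row of the following table, whose entries are explained below.

| case | coproduct | quasi-$R$-matrix | $t$ | $u$ | $\varepsilon$ |
|---|---|---|---|---|---|
| canonical | $\Delta$ | $\Theta$ | $v$ | $-1$ | $-1$ |
| dual canonical | $\bar\Delta$ | $\bar\Theta$ | $v^{-1}$ | $v^{-2}$ | $+1$ |

### Tensor space

Let $k\ge2$. The algebra $U=U_v(\mathfrak{sl}_k)$ has generators $E_i,F_i,K_i^{\pm1}$ for $1\le i<k$. Its bar involution is the antilinear automorphism that fixes $E_i,F_i$ and inverts $K_i$. Its coproducts are
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i,$$
and $\bar\Delta(g)=\overline{\Delta(\bar g)}$.

The module $V=V_k$ has basis $e_1,\dots,e_k$, with
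$$E_ie_a=\delta_{a,i+1}e_i,\qquad F_ie_a=\delta_{a,i}e_{i+1},\qquad K_ie_a=v^{\delta_{a,i}-\delta_{a,i+1}}e_a.$$

For a word $I=(I_1,\dots,I_n)$, put $e_I=e_{I_1}\otimes\dots\otimes e_{I_n}$. Let $\operatorname{wt}_i(I)$ be the number of letters $i$ in $I$ minus the number of letters $i+1$. Write $I\pm\delta_p$ for $I$ with its $p$th letter raised or lowered by one. Iterating the chosen coproduct gives
$$
E_ie_I=\sum_{p:\,I_p=i+1}t^{\operatorname{wt}_i(I_1,\dots,I_{p-1})}e_{I-\delta_p},\qquad
F_ie_I=\sum_{p:\,I_p=i}t^{-\operatorname{wt}_i(I_{p+1},\dots,I_n)}e_{I+\delta_p}. \tag{1}
$$

By [L, Theorem 4.1.2], there is a unique formal sum $\Theta=\sum_{\nu\ge0}\Theta_\nu$ such that
$$\Theta_0=1\otimes1,\qquad \Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu,\qquad \Delta(g)\Theta=\Theta\bar\Delta(g)\quad(g\in U).$$
Here $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$ respectively, and their subscripts denote weights. Applying the bar involution shows that $\bar\Theta$ has the same properties with $\Delta$ and $\bar\Delta$ exchanged.

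The antilinear map $\psi$ fixes $1\in V^{\otimes0}$ and each $e_a\in V$. On $V^{\otimes(n-1)}\otimes V$ it is defined by
$$\psi(x\otimes y)=\Theta(\psi x\otimes\psi y),$$
with $\bar\Theta$ in place of $\Theta$ in the dual case. We use only two of its properties:
$$\psi\ \text{commutes with all }E_i\text{ and }F_i,\qquad\qquad \psi(x\otimes e_1)=\psi(x)\otimes e_1. \tag{2}$$

The second holds because $U^+_\nu e_1=0$ for $\nu\ne0$. For the first, $\psi g=\bar g\psi$ holds on $V$, and it passes to each higher tensor power because
$$\Theta\,(\psi\otimes\psi)\,\Delta(g)=\Theta\,\bar\Delta(\bar g)\,(\psi\otimes\psi)=\Delta(\bar g)\,\Theta\,(\psi\otimes\psi).$$
In the dual case, use $\bar\Theta$ and exchange the two coproducts.

The **canonical** (respectively **dual canonical**) basis vector $b_I$ is the unique vector satisfying
$$\psi(b_I)=b_I,\qquad b_I\in e_I+\sum_{I'}v^{-1}\mathbb Z[v^{-1}]\,e_{I'}, \tag{3}$$
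where $I'$ runs over the rearrangements of $I$. Its existence and uniqueness will come out of the proof. In the dual case, [FKK] write $\psi'$ and $b^I$.

### The Hecke algebra

The Hecke algebra $\mathcal H$ of $S_n$ has standard basis $T_w$, with $(T_s+1)(T_s-v^{-2})=0$ for the simple transpositions $s=s_1,\dots,s_{n-1}$. Its bar involution is the antilinear automorphism with $\overline{T_s}=T_s^{-1}$. The group $S_n$ acts on words by $(wI)_{w(p)}=I_p$.

Let $d=(d_1\ge\dots\ge d_n)$ be a weakly decreasing word. Its stabilizer is a parabolic subgroup $W_J$. Let $W^J$ be the set of minimal length representatives of $S_n/W_J$.

Deodhar's module $M$ is induced from the character $T_s\mapsto u$ $(s\in J)$ of the parabolic subalgebra. It has a generator $m_e$, a basis $m_\sigma=v^{\ell(\sigma)}T_\sigma m_e$ $(\sigma\in W^J)$, and a bar involution $\overline{hm_e}=\bar hm_e$.

By [KL] and [D, Proposition 3.2], for each $\sigma\in W^J$ there is a unique bar-invariant element
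$$C_\sigma\in m_\sigma+\sum_{\tau<\sigma}v^{-1}\mathbb Z[v^{-1}]\,m_\tau .$$
The parabolic Kazhdan–Lusztig polynomials for the parameter $u$ are defined by
$$C_\sigma=\sum_{\tau\le\sigma}(-v)^{\ell(\tau)-\ell(\sigma)}P^J_{\tau\sigma}(v^2)\,m_\tau .$$
For $J=\varnothing$ they are the ordinary Kazhdan–Lusztig polynomials.

Define a linear map
$$\phi_d:M\to V^{\otimes n},\qquad \phi_d(m_\sigma)=\varepsilon^{\ell(\sigma)}e_{\sigma d}.$$
It is a bijection onto the weight space containing $e_d$, and every weight space arises in this way.

**Theorem** (Frenkel–Khovanov–Kirillov). *Let $k\ge2$ and $n\ge1$, and let $d\in\{1,\dots,k\}^n$ be weakly decreasing. In both cases of the table:*

(a) *$\psi(\phi_d(m))=\phi_d(\bar m)$ for all $m\in M$.*

(b) *$\phi_d(C_\sigma)=\varepsilon^{\ell(\sigma)}b_{\sigma d}$ for all $\sigma\in W^J$. Equivalently,*
$$b_{\sigma d}=\sum_{\tau\in W^J,\ \tau\le\sigma}(-\varepsilon v)^{\ell(\tau)-\ell(\sigma)}P^J_{\tau\sigma}(v^2)\,e_{\tau d}.$$

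The two cases of (b) are Theorems 2.5 and 2.5′ of [FKK]. Taking $k=n$ and $d=(n,\dots,1)$ gives their Theorem 2.6.

## 3. Proof

**Notation.** Put $H_w=(\varepsilon v)^{\ell(w)}T_w$ and $c_p=H_{s_p}+t^{-1}$. In both cases $(H_s-t)(H_s+t^{-1})=0$ and $\overline{H_s}=H_s^{-1}$. Hence
$$H_{s_p}c_p=t\,c_p,\qquad \overline{c_p}=c_p .$$
Also $H_sm_e=t\,m_e$ for $s\in J$.

Define $f_d:\mathcal H\to V^{\otimes n}$ by $f_d(h)=\phi_d(hm_e)$. If $w=\sigma\rho$ with $\sigma\in W^J$ and $\rho\in W_J$, then $f_d(H_w)=t^{\ell(\rho)}e_{wd}$. Since $\sigma$ is increasing on each block of places where $d$ is constant, this reads
$$f_d(H_w)=t^{\iota_d(w)}e_{wd},\qquad \iota_d(w)=\#\{(p,r):\ p<r,\ d_p=d_r,\ w(p)>w(r)\}. \tag{4}$$

Call $d$ **good** if $\psi(f_d(h))=f_d(\bar h)$ for all $h\in\mathcal H$. Since $M=\mathcal Hm_e$, part (a) says that every $d$ is good.

### Step 1. We may enlarge $k$, and $\psi$ fixes every $e_d$

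By (1),
$$x\otimes e_{i+1}=F_i(x\otimes e_i)-t^{-1}(F_ix)\otimes e_i. \tag{5}$$
So (2) gives
$$\psi(x\otimes e_1)=\psi(x)\otimes e_1,\qquad \psi(x\otimes e_{i+1})=F_i\,\psi(x\otimes e_i)-t\,\psi\big((F_ix)\otimes e_i\big).$$

These formulas determine $\psi$, by induction on the length of a word and then on its last letter. For words in the letters $1,\dots,k$ they involve only $F_1,\dots,F_{k-1}$, whose action (1) does not depend on the rank. Hence, for $N\ge k$, the map $\psi$ of $V_N^{\otimes n}$ restricts to the map $\psi$ of $V_k^{\otimes n}$.

Next suppose that $x=e_I$ is fixed by $\psi$ and that all letters of $I$ are at least $a$. Then $F_ix=0$ for $i<a$, so (5) gives
$$x\otimes e_a=F_{a-1}\cdots F_1(x\otimes e_1).$$
This vector is fixed by (2). By induction on the length, $\psi(e_d)=e_d$ for every weakly decreasing word $d$.

From now on we work in $V_N^{\otimes n}$ with $N=k+n$.

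### Step 2. The word $D=(k+n,\dots,k+2,k+1)$ is good

Here $f_D(H_w)=e_{wD}$. Fix $p<n$ and put $i=D_{p+1}$, so that $D_p=i+1$. We claim that
$$f_D(h\,c_p)=F_iE_i\,f_D(h)\qquad(h\in\mathcal H). \tag{6}$$

The basis of $\mathcal H$ splits into pairs $H_w$ and $H_{ws_p}=H_wH_{s_p}$, where $w(p)<w(p+1)$. For such a pair,
$$H_wc_p=H_{ws_p}+t^{-1}H_w,\qquad H_{ws_p}c_p=t\,(H_{ws_p}+t^{-1}H_w).$$
The images of $H_w$ and $H_{ws_p}$ under $f_D$ are
$$x=e_{\dots,\,i+1,\,\dots,\,i,\,\dots}\qquad\text{and}\qquad y=e_{\dots,\,i,\,\dots,\,i+1,\,\dots},$$
where no other letter equals $i$ or $i+1$. Let $z$ be the same basis vector with $i$ in both places. By (1),
$$E_ix=z,\qquad E_iy=t\,z,\qquad F_iz=y+t^{-1}x.$$
This proves (6).

The vector $f_D(1)=e_D$ is fixed by $\psi$. By (6) and (2), so is every vector $f_D(c_{p_1}\cdots c_{p_r})$. The products $c_{p_1}\cdots c_{p_r}$ are bar-invariant and span $\mathcal H$. Thus the antilinear maps $h\mapsto\psi(f_D(h))$ and $h\mapsto f_D(\bar h)$ agree on a spanning set, and $D$ is good.

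### Step 3. Lowering an unrepeated letter preserves goodness

Let $d$ be weakly decreasing, and suppose that the letter $i+1\ge2$ occurs in $d$ only at place $p$. Then $d'=d-\delta_p$ is weakly decreasing. All letters $i$ of $d$ lie after place $p$, so
$$\iota_{d'}(w)-\iota_d(w)=\#\{r:\ d_r=i,\ w(r)<w(p)\}.$$
The right side counts the letters $i$ to the left of the unique letter $i+1$ in $wd$. So (1) gives $E_ie_{wd}=t^{\iota_{d'}(w)-\iota_d(w)}e_{wd'}$. By (4), this says
$$f_{d'}=E_i\circ f_d .$$
Since $E_i$ commutes with $\psi$, the word $d'$ is good whenever $d$ is.

Now let $d\in\{1,\dots,k\}^n$ be any weakly decreasing word. Starting from $D$, lower the last letter one unit at a time until it equals $d_n$. Then lower the preceding letter until it equals $d_{n-1}$, and so on. Just before each move, the letter being lowered is smaller than all letters to its left and larger than all letters to its right, so it is unrepeated. Hence $d$ is good. This proves (a).

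### Conclusion

By (a), the vector $\varepsilon^{\ell(\sigma)}\phi_d(C_\sigma)$ satisfies (3) for $I=\sigma d$.

It is the only solution. Indeed, the difference of two solutions corresponds under $\phi_d$ to a bar-invariant element of
$$\sum_\tau v^{-1}\mathbb Z[v^{-1}]\,m_\tau=\sum_\tau v^{-1}\mathbb Z[v^{-1}]\,C_\tau .$$
Its coefficients in the basis $C_\tau$ are bar-invariant and lie in $v^{-1}\mathbb Z[v^{-1}]$, so they vanish. This proves (b). ∎

## 4. Complement: the two bases are dual

The proof of the theorem is complete. The dual canonical basis can also be defined by duality instead of by (3); see [FK] and [FKK, Proposition 2.3′]. We check that the two definitions agree, so that neither version of the theorem depends on those papers.

Here unprimed symbols refer to the canonical case, and $F_i'$, $\psi'$, $b^I$ refer to the dual case. Define a bilinear form by $\langle e_I,e_{I'}\rangle=\delta_{I,w_0I'}$, where $w_0$ reverses words.

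**Proposition.** $\langle b^I,b_{I'}\rangle=\delta_{I,w_0I'}$.

*Proof.* Define a linear map $\partial$ by $\partial(e_a\otimes y)=\delta_{a,1}y$. By (1) and the definition of the form,
$$\langle F_i'x,y\rangle=\langle x,E_iy\rangle,\qquad \langle x\otimes e_1,y\rangle=\langle x,\partial y\rangle. \tag{7}$$

Call a vector a *monomial* if it is obtained from $1\in V^{\otimes0}$ by a sequence of operations $F_i$ and $x\mapsto x\otimes e_1$. Monomials are $\psi$-fixed by (2), and they span every tensor power by (5). The same holds for $\psi'$ and the *primed monomials*, built with the $F_i'$.

In positive degrees, $\partial$ commutes with both operations, and $\partial e_1=1$. So $\partial$ sends monomials of positive degree to monomials or zero, and therefore commutes with $\psi$.

Thus $E_i$ and $\partial$ both preserve $\psi$-fixed vectors. By (7) and induction on the construction of a primed monomial $x$, the scalar $\langle x,y\rangle$ is bar-invariant for every $\psi$-fixed $y$ of the same degree. Such $x$ span, and so do such $y$. Hence
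$$\langle\psi'x,\psi y\rangle=\overline{\langle x,y\rangle}\qquad\text{for all }x,y\in V^{\otimes n}.$$
In particular $\langle b^I,b_{I'}\rangle$ is bar-invariant. By (3) it lies in $\delta_{I,w_0I'}+v^{-1}\mathbb Z[v^{-1}]$, so it equals $\delta_{I,w_0I'}$. ∎
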